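# Polynomial Alphabets and Optimal Degree for PSPACE-hardness of Approximating $q$-CSP Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxmin $q$-CSP Reconfiguration asks for a way to move between two satisfying assignments, one variable at a time, that keeps as many constraints satisfied as possible. Hirahara and Ohsaka proved that a $(2^{1-q}+\varepsilon)$-factor approximation is PSPACE-hard, using an alphabet that is exponential in a power of $1/\varepsilon$. We prove the same hardness with alphabet size $(q/\varepsilon)^{O(1)}$ for every $q\ge2$. Under quasi-polynomial-time reductions, $\varepsilon$ can be as small as $2^{-(\log N)^{1-\delta}}$ on $N$ variables.

A polynomial dependence on $1/\varepsilon$ is necessary unless NP = PSPACE. For $q=2$ it must be at least quadratic: over an alphabet of size $\sigma$, the gap problem with soundness $\frac12+\frac1{40\sqrt\sigma}$ is in NP. Finally, on instances of degree $d$ the threshold for PSPACE-hardness is $2^{1-q}+\Theta_q(1/\sqrt d)$, with hardness under randomized reductions.

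## 1 Introduction

An instance of $q$-CSP Reconfiguration consists of a system of $q$-ary constraints over an alphabet of size $\sigma$ and two satisfying assignments $f_{\rm start}$ and $f_{\rm end}$. A *reconfiguration sequence* leads from the first assignment to the second and changes at most one variable per step. Its *value* is the smallest fraction of constraints satisfied by any of its assignments. The problem $\mathrm{Gap}_{1,s}$ $q$-CSP$_\sigma$ Reconfiguration asks whether some sequence has value $1$ or every sequence has value less than $s$.

The PCRP theorem [HO24, GKMRW] makes this problem PSPACE-hard for some constant $s<1$. For $q=2$, the soundness was lowered to $0.9942$ in [Ohs24] and to $0.9+\varepsilon$ in [GMWZ25], while $\frac12-\varepsilon$ is achievable in polynomial time [GKMRW]. Hirahara and Ohsaka [HO26] found the threshold for every arity. Soundness $2^{1-q}+\varepsilon$ is PSPACE-hard over a large enough alphabet, and soundness $2^{1-q}-\varepsilon$ is in NP.

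We study the cost of getting within $\varepsilon$ of this threshold. The reduction of [HO26] takes $k$-wise direct products, and its analysis needs $k$ to be a power of $1/\varepsilon$. The alphabet size is then $2^{\mathrm{poly}(1/\varepsilon)}$, the instance size is $n^{\mathrm{poly}(1/\varepsilon)}$, and the degree grows with $n$.

### 1.1 Our Results

Our main result reduces the alphabet size exponentially for every arity, including $q=2$. Its proof uses neither the PCP theorem nor the PCRP theorem.

**Theorem 1.1** (see Theorem 7.1). *There is an absolute constant $c$ such that, for all $q\ge2$, $\varepsilon\in(0,\frac12]$ and $\sigma\ge(q/\varepsilon)^c$, $\mathrm{Gap}_{1,2^{1-q}+\varepsilon}$ $q$-CSP$_\sigma$ Reconfiguration is PSPACE-hard on regular instances.*

*For every $\delta>0$, the same hardness holds under quasi-polynomial-time reductions with some $\varepsilon\le2^{-(\log N)^{1-\delta}}$ and $\sigma\le(q/\varepsilon)^c=N^{o(1)}$, where $N$ is the number of variables.*

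Conversely, over a fixed alphabet, NP-membership extends strictly beyond the threshold.

**Theorem 1.2** (see Theorem 8.1). *$\mathrm{Gap}_{1,s}$ $q$-CSP$_\sigma$ Reconfiguration is in NP for $s=2^{1-q}(1+\frac1{4\sigma})$. If $q=2$, it is also in NP for $s=\frac12+\frac1{40\sqrt\sigma}$.*

**Corollary 1.3.** *Assume $\mathrm{NP}\ne\mathrm{PSPACE}$ and fix $q\ge 2$. As $\varepsilon\to0$, PSPACE-hardness with soundness $2^{1-q}+\varepsilon$ requires $\Theta(\log(1/\varepsilon))$ bits per symbol, and this many suffice. For $q=2$ it requires $\Omega(1/\varepsilon^2)$ symbols.*

We also determine the necessary degree up to a constant factor. It is $\Theta_q(1/\varepsilon^2)$.

**Theorem 1.4** (see Theorem 9.1). *Suppose that every variable occurs in at most $d$ constraints, where $d$ is large. The gap problem is in P with soundness $2^{1-q}+\Omega_q(1/\sqrt d)$. It is PSPACE-hard under randomized reductions with soundness $2^{1-q}+O_q(1/\sqrt d)$ and alphabet size $d^{O(1)}$.*

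The table compares the bounds for fixed $q$. Its last column assumes $\mathrm{NP}\ne\mathrm{PSPACE}$.

| | [HO26] | sufficient (this paper) | necessary (this paper) |
|---|---|---|---|
| alphabet, $q=2$ | $2^{\mathrm{poly}(1/\varepsilon)}$ | $\mathrm{poly}(1/\varepsilon)$ | $\Omega(1/\varepsilon^2)$ |
| alphabet, $q\ge3$ | $2^{\mathrm{poly}(1/\varepsilon)}$ | $\mathrm{poly}(1/\varepsilon)$ | $\Omega(1/\varepsilon)$ |
| degree | unbounded | $O(1/\varepsilon^2)$, randomized | $\Omega(1/\varepsilon^2)$ |

### 1.2 Organization

Section 2 outlines the proofs, Section 3 discusses related work, and Section 4 fixes notation. Section 5 constructs a code, and Section 6 shows how to compute on its codewords. Sections 7, 8 and 9 prove Theorems 1.1, 1.2 and 1.4, respectively.

## 2 Proof Overview

### 2.1 PSPACE-hardness with a Polynomial Alphabet (Sections 5–7)

Take $q=2$. Suppose that half of the variables describe one codeword and the others do not. To force the value down to $\frac12+\varepsilon$, we want a constraint graph with second eigenvalue $O(\varepsilon)$, and constraints that miss a difference with probability $O(\varepsilon)$.

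Both properties hold for a code studied by Mao [Mao26]. Its codewords are the functions on $\mathbb F^m$ that are affine along prescribed directions, and we take $|\mathbb F|\approx1/\varepsilon$. The restriction of a codeword to a line costs only two field elements, and two lines can be compared where they meet.

We do not know that this code is locally testable, and we do not need it to be. We encode a PSPACE computation as a sequence of tuples of codewords, in which each tuple is a local function of the previous one and also of the next one. A variable stores a clock and the restrictions of three consecutive tuples to a constant number of lines.

We then score an assignment by its agreement with the true computation. The score starts at $1$ and changes little in one step. In a No-instance it ends at or below $\frac12$. When it first comes down to about $\frac12$, expansion bounds the value by $\frac12+\varepsilon$. For larger $q$, each constraint is a star of $q-1$ independent binary tests.

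### 2.2 NP-membership above the Threshold (Section 8)

We show that any sufficiently large, but constant-size, family of satisfying assignments contains two that are joined by a short sequence of value at least $s$. This lets us shorten every long sequence.

For $q=2$ there are two cases. If some two assignments are compatible across an $\Omega(1/\sqrt\sigma)$-fraction of the edges, then switching the variables in random order already gains that much. Otherwise the symbols at adjacent variables are strongly correlated over the family. Rounding these correlations yields an order of the variables in which every prefix cuts at most a $(\frac12-\Omega(1/\sqrt\sigma))$-fraction of the edges.

### 2.3 Discussion and Open Problems

We do not determine the exponent of the optimal alphabet size. For $q=2$ it lies between $2$ and the constant $c$ of Theorem 1.1, which is large and which we have not optimized. The main open question is whether $O(1/\varepsilon^2)$ symbols suffice. It would also be interesting to derandomize Theorem 1.4, and to obtain the second part of Theorem 1.1 in polynomial time.

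## 3 Related Work

### 3.1 Approximability of Reconfiguration Problems

Ohsaka [Ohs23] formulated the Reconfiguration Inapproximability Hypothesis and gave a degree reduction that preserves some constant gap. The hypothesis was proved in [HO24, GKMRW] with PCPs of proximity.

The closest work is [HO26]. We take from it the idea of following one encoded state while a majority agrees with it. Random switching times and the separate treatment of high-degree variables also appear there, and the latter already appears in [GKMRW].

### 3.2 Codes and Reversible Computation

To build Cayley high-dimensional expanders, Mao [Mao26] used algebraic curves to find $O(m)$ well-spread directions in $\mathbb F^m$ that admit exponentially many independent functions affine along all of them. That phenomenon is the basis of our encoding. We additionally need cyclic symmetry, so we give a separate existence proof, using the standard Hilbert series inequality for commutative algebras (cf. [Frö85]).

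Computing on encoded data follows the tradition of fault-tolerant computation [Spi96]. Our reversible simulation is the Euler tour of Lange, McKenzie and Tapp [LMT00].

### 3.3 Correlations and Cuts

Section 8 compares local with global correlation in the manner of Barak, Raghavendra and Steurer [BRS11], and it uses hyperplane rounding [GW95]. The gain of $1/\sqrt d$ in Section 9 is an analogue, for orderings of hypergraphs, of Alon's bisection bound [Alo97]. Similar Gaussian vectors were used for Max-Cut in [CKLMST21].

## 4 Preliminaries

A $q$-CSP instance $G$ has a multiset of constraints. Each constraint involves $q$ distinct variables and is given by its truth table. The *degree* of a variable is the number of constraints containing it, and $G$ is *regular* if all degrees are equal.

We write $\mathrm{val}(f)$ for the fraction of constraints satisfied by $f$, and $\mathrm{opt}$ for the largest value of a reconfiguration sequence. Adding symbols that violate every constraint in which they occur does not change $\mathrm{opt}$, so hardness passes to larger alphabets. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

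Besides the inequalities of Markov, Chebyshev and Hoeffding, we use three standard facts.

* **Maclaurin's inequality.** For $y_1,\dots,y_K\ge0$, the average of $\prod_{i\in I}y_i$ over all $b$-subsets $I$ is at most $(\frac1K\sum_iy_i)^b$.
* **Hyperplane rounding.** If two unit vectors have inner product $\rho\in[0,1]$, then the signs of their inner products with a standard Gaussian vector have correlation between $0.63\rho$ and $\rho$.
* **Slepian's inequality.** For a centered Gaussian vector with unit variances, the probability that all coordinates are at most $y$ is nondecreasing in the covariances.

## 5 A Line Code with Cyclic Symmetry

Let $\mathbb F$ be a field with $p$ elements, where $p$ is a power of two. Index the coordinates of $\mathbb F^m$ by $\mathbb Z_m$, and let $\tau$ be the cyclic shift $e_i\mapsto e_{i+1}$. A multiset $D\subseteq\mathbb F^m$ is *cyclic* if $\tau D=D$. It is *$\lambda$-mixing* if
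$$\Pr_{a\in D}[\langle\xi,a\rangle=0]\le\lambda\qquad\text{for all }\xi\ne0 .$$

A *line* is a pair $\ell=(x,a)\in\mathcal L:=\mathbb F^m\times D$, viewed as the map $\ell(s)=x+sa$. Let $\mathcal C$ be the space of functions $g:\mathbb F^m\to\mathbb F$ such that $g\circ\ell$ is affine for every $\ell\in\mathcal L$. This space contains all affine functions and is closed under translations. If $D$ is cyclic, it is also closed under $g\mapsto g\circ\tau$.

**Theorem 5.1.** *Let $k\ge1$. In each of the two cases below, one can construct a cyclic $\lambda$-mixing multiset $D$, a set $T\subseteq\mathbb Z_m$ of size $2k$, and a homogeneous multilinear polynomial $P\in\mathcal C$ of degree $2k$ in which $\prod_{i\in T}x_i$ has coefficient $1$.*

* *(a) $m$ is the least power of two with $m\ge640p^2k$. Here $\lambda=3/p$ and $|D|=p^2m$, and the time is $2^{O_p(k)}$.*
* *(b) $m$ is the least number of the form $2^b-1$ with $m\ge640k$, and $p$ is a power of $m+1$. Here $\lambda=m/p$ and $|D|=p$, and the time is $\mathrm{poly}(2^m,p)$.*

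Write $\partial_J=\prod_{i\in J}\partial/\partial x_i$. For multilinear $g$, the coefficient of $s^j$ in $g(x+sa)$ is $\partial^{(j)}_ag$, where
$$\partial_a^{(j)}=\sum_{|J|=j}\Big(\prod_{i\in J}a_i\Big)\partial_J .$$

**Lemma 5.2.** *Let $C\ge1$. Suppose that, for each $j\ge2$, the operators $\partial_a^{(j)}$ with $a\in D$ span a space of dimension at most $Cjm$. Then some nonzero homogeneous multilinear polynomial of degree greater than $m/(320C)$ is annihilated by all these operators.*

*Proof.* For a graded space $Y$ of polynomials, put $h_Y(t)=\sum_i(\dim Y_i)t^i$. Start with all multilinear polynomials, for which $h=(1+t)^m$. Choose a basis of each span, and pass to the kernels of these operators one at a time.

The operators commute, so each intermediate space $Y$ is graded and invariant under all of them. The kernel in $Y$ of an operator of order $j$ has dimension at least $\dim Y_i-\dim Y_{i-j}$ in degree $i$. Its series is therefore at least $(1-t^j)h_Y(t)$ for $0<t<1$. At $t=1/(16C)$, the final space satisfies
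$$h(t)\ge(1+t)^m\prod_{j\ge2}(1-t^j)^{Cjm}\ge\exp\!\big(m(t/2-4Ct^2)\big)=e^{mt/4}.$$
If all its elements had degree at most $r=mt/20$, then
$$h(t)\le\sum_{i\le r}\frac{(20r)^i}{i!}\le(20e)^r<e^{5r}=e^{mt/4},$$
a contradiction. ∎

*Proof of Theorem 5.1.* (a) Let $D$ consist of all $m$ shifts of each of $p^2$ independent uniform vectors. Fix $\xi\ne0$. Since $z^m-1=(z-1)^m$, the minimal polynomial of $\xi$ under $\tau$ is $(z-1)^j$ for some $j\ge1$. At most $p^j$ vectors have a given $j$, because $\ker(\tau-1)$ is one-dimensional.

Any $j$ consecutive shifts of $\xi$ are linearly independent. Hence, for uniform $a$, any $j$ cyclically consecutive terms of $(\langle\xi,\tau^ia\rangle)_i$ are independent and uniform. Let $Y$ be the fraction of zeros in this sequence. Then $jY$ is the average number of zeros in a window of length $j$, so Jensen's inequality gives
$$\mathbb E\,2^{jY}\le(1+1/p)^j\le e^{j/p}.$$
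The probability that $\xi$ is orthogonal to more than a $3/p$-fraction of $D$ is thus at most $(e/8)^{jp}\le e^{-jp}$. Since $\sum_{j\ge1}p^je^{-jp}<1$, a suitable $D$ exists, and exhaustive search finds one. Lemma 5.2 applies with $C=p^2$.

(b) Let $\omega\in\mathbb F$ have multiplicative order $m$. Let $D=\{a(z):z\in\mathbb F\}$, where $a(z)_i=\sum_{j=0}^{m-1}(z\omega^i)^j$. Then $\tau a(z)=a(z/\omega)$. For $\xi\ne0$, the polynomial $\langle\xi,a(z)\rangle$ has degree less than $m$, and it is nonzero because the matrix $(\omega^{ij})$ is invertible. So $D$ is cyclic and $(m/p)$-mixing. The operator $\partial_{a(z)}^{(j)}$ is a polynomial in $z$ of degree less than $jm$, so Lemma 5.2 applies with $C=1$.

In both cases, linear algebra finds a polynomial as in Lemma 5.2, and its degree exceeds $2k$. Choose one of its monomials, differentiate with respect to all but $2k$ of the variables of that monomial, and rescale. This gives $P$ and $T$. ∎

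**Lemma 5.3.** *Let $D$ be $\lambda$-mixing.*

1. *The operator taking $g:\mathbb F^m\to\mathbb R$ to the function $\ell\mapsto\mathbb E_s\,g(\ell(s))$ has $L^2$-norm at most $\sqrt\lambda$ on functions of mean zero.*
2. *A nonzero $g\in\mathcal C$ vanishes identically on at most a $(\lambda+1/p)$-fraction of the lines.*

*Proof.* The operator followed by its adjoint is the random walk $x\mapsto x+sa$. The additive character indexed by $\xi$ is an eigenfunction of this walk with eigenvalue $\Pr_a[\langle\xi,a\rangle=0]$. This proves the first part.

Let $\alpha>0$ be the density of the support of $g$. From any point of the support, the walk stays in the support with probability at least $1-1/p$. Hence $\alpha(1-1/p)\le\alpha^2+\lambda\alpha$, which gives $1-\alpha\le\lambda+1/p$. The second part follows because $\ell(0)$ is uniform for a uniform line $\ell$. ∎

## 6 Reversible Computation on Codewords

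Let $\Pi$ consist of the following six bijections of $\mathbb F^m$: the identity, $\tau$, $\tau^{-1}$, and the translations by $e_{-1}$, $e_0$ and $e_1$.

**Theorem 6.1.** *There is an absolute constant $R$ with the following property. Let a quantified Boolean formula of length $n$ be given, together with the output of Theorem 5.1 for a suitable $k=\log_2 n+O(1)$. In time $p^{O(m)}$ one can compute $S_0,S_*\in\mathcal C^R$ and maps $\Psi^+,\Psi^-:\mathbb F^m\times(\mathbb F^R)^\Pi\to\mathbb F^R$ such that:*

1. *$S_0$ extends to a periodic sequence $(S_t)_{t\in\mathbb Z}$ in $\mathcal C^R$ with $S_{t\pm1}(x)=\Psi^\pm\big(x,(S_t(\pi x))_{\pi\in\Pi}\big)$ for all $t$ and $x$;*
2. *the formula is true if and only if $S_*$ occurs in this sequence.*

We call the $R$ components *registers*. One register will hold a memory of $O(n)$ bits. Others will hold a controller with $O(m)$ bits, which issues the instructions that act on the memory.

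### 6.1 Euler Tours

We recall the construction of [LMT00] in the form we need. A configuration of a *ring machine* is a state together with a cyclic word, over fixed finite sets of states and symbols. There are two kinds of states.

* A *moving* state has one rule, which changes the state and rotates the word by one cell in a prescribed direction.
* A *writing* state has at most one rule for each symbol in cell $0$. The rule changes the state and that symbol.

The machine halts when no rule applies. Every linear-space Turing machine can be put in this form by using several tracks per cell.

Join each configuration to its successor by an edge. Each component of this graph is either a tree with exactly one halting configuration, or a cycle with trees attached and no halting configuration.

A *dart* is a configuration together with an edge-end at it. We name an edge-end by its rule and by whether it is incoming or outgoing. The set of names at a configuration depends only on the state and on cell $0$. Fix a cyclic order on each such set. The *tour* acts on darts by passing to the next name and then crossing that edge to its other end. It has two properties.

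**(T1)** Regard the name as part of the state. One step of the tour applies a fixed permutation $\rho$ to the pair (state, cell $0$), and then rotates the word by an amount in $\{-1,0,1\}$ determined by the new state. Indeed, passing to the next name and crossing an edge both act bijectively on valid pairs. We encode states and symbols in binary and extend $\rho$ by the identity on invalid pairs.

**(T2)** After entering a pendant tree, the tour visits all its darts and returns through the same edge. This follows by induction on the size of the tree. Hence the darts of a tree component form a single orbit. In a component with a cycle, an orbit that crosses a cycle edge forward crosses the cycle edges only forward, in order, and once each per period.

### 6.2 Proof of Theorem 6.1

**The simulated computation.** Fix a ring machine that evaluates quantified Boolean formulas on $O(n)$ cells. We arrange that, when it accepts, it cleans its word and enters a fixed halting configuration by a moving rule. Let $y^0$ be a dart at the initial configuration and $y^*$ a dart at the accepting one. By (T2), the formula is true if and only if $y^*$ is in the orbit of $y^0$.

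Write darts as bit strings $y=(y_\alpha)_{\alpha\in\{0,1\}^k}$, padded with zeros. By (T1), one step of the tour is a sequence of $O(n)$ gates: first $\rho$, then swaps of neighboring cells controlled by the state. Each gate is a permutation of the values of at most $w=O(1)$ bits. The list of gates is computable from $n$ in space $O(k)$.

**The memory.** Split $T$, in increasing order, into $k$ pairs. For $\alpha\in\{0,1\}^k$, let $T_\alpha$ contain the element of each pair selected by $\alpha$. Encode $y$ by
$$F_y=\sum_\alpha y_\alpha\,\partial_{T_\alpha}P .$$
In characteristic two, every multilinear $g$ satisfies
$$\partial_Jg(x)=\sum_{I\subseteq J}g(x+e_I),\qquad\text{where } e_I=\sum_{i\in I}e_i. \tag{6.1}$$
In particular, $F_y\in\mathcal C$. If $\beta\ne\alpha$, then $T_\beta$ meets $T\setminus T_\alpha$, and differentiating twice in one variable annihilates $P$. Since $\partial_TP=1$, we obtain
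$$\partial_{T\setminus T_\alpha}F_y=y_\alpha\quad\text{as a constant function.} \tag{6.2}$$

**The program.** We use registers $F,r_1,\dots,r_w$ and the following finite set of instructions:

1. apply a permutation of $\{0,1\}^w$ to $(r_1,\dots,r_w)$;
2. $r_1\gets r_1+F$;
3. $F\gets F+r_1P$;
4. $F\gets F\circ\tau$;
5. $F(x)\gets F(x+e_0)$.

Instructions 1 and 3 will be used only when all the $r_i$ are constant bits. Therefore every register stays in $\mathcal C$.

Instructions 4 and 5 can translate $F$ by any $e_I$ in $O(m^2)$ steps. To read a bit, do the following for each $I\subseteq T\setminus T_\alpha$: translate $F$ by $e_I$, run instruction 2, and translate back. By (6.1) and (6.2), the net effect is $r_1\gets r_1+y_\alpha$. The same loop over $I\subseteq T_\alpha$, with instruction 3 in place of instruction 2, has the effect $y_\alpha\gets y_\alpha+r_1$. A read, a write and another read swap $r_1$ with $y_\alpha$.

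To execute a gate, swap its bits into the registers $r_i$, run instruction 1, and swap them back. We obtain a straight-line program $I_0,\dots,I_{L-1}$ that takes $(F_y,0,\dots,0)$ to $(F_{y'},0,\dots,0)$, where $y'$ follows $y$ in the tour. Here $L=2^{O(m)}$, and $I_j$ is computable from $(n,T,j)$ in space $O(m)$.

**The controller.** Take a second fixed ring machine, now on $m$ cells. Its read-only tracks hold $n$, $T$ and a mark on one cell. Its other tracks hold a counter $j$ and work space. For each instruction $I$ it has a state $\mathrm{emit}_I$.

Started in $\mathrm{emit}_I$, the machine checks that cell $0$ is marked, that the work space is blank, that $j<L$, and that $I=I_j$. It halts if a check fails. Otherwise it replaces $j$ by $j'=j+1\bmod L$, cleans the work space, returns to the mark, and enters $\mathrm{emit}_{I_{j'}}$. It enters emit states at no other time.

For the given read-only tracks, the $L$ emit configurations that pass the checks lie on one cycle. All configurations in the component of this cycle have the same read-only tracks up to rotation, and none of them leads to a halt. Hence the component contains no other emit configuration.

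Say that the tour *issues* $I$ when it crosses, forward, an edge leaving an $\mathrm{emit}_I$ configuration. This event is visible in the new state of the tour. By (T2), there is a dart $c^0$ whose orbit issues exactly $I_0,\dots,I_{L-1}$ in each period.

**The local rules.** Store each state bit of the controller's tour in a register as a constant function. Store each bit track $b\in\{0,1\}^{\mathbb Z_m}$ of its word as the linear form $\Lambda(x)=\sum_ib_ix_i$. Then:

* $b_i=\Lambda(x+e_i)+\Lambda(x)$ for every $x$;
* flipping $b_0$ adds $x_0$ to $\Lambda$;
* rotating the word composes $\Lambda$ with $\tau^{\pm1}$.

One step of the whole system advances the controller's tour and executes the issued instruction, if there is one.

From $x$ and the register values at the points $\pi x$, we know the controller's state and its cells $-1$, $0$ and $1$. By (T1), these determine both its next step and its previous step. The result of either step at $x$ is a function of the same data, and so is the result of each instruction or its inverse. This defines $\Psi^\pm$. On inputs that encode no valid data, we define these maps arbitrarily.

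Let $S_0$ and $S_*$ encode $(c^0,F_{y^0},0,\dots,0)$ and $(c^0,F_{y^*},0,\dots,0)$, respectively. The controller is at $c^0$ exactly at the multiples of its period. At those times the memory runs through the orbit of $y^0$. So the sequence is periodic and extends to all of $\mathbb Z$. By (6.2), $F_y$ determines $y$, so $S_*$ occurs if and only if the formula is true. ∎

## 7 PSPACE-hardness of $(2^{1-q}+\varepsilon)$-factor Approximation with a Polynomial Alphabet

**Theorem 7.1.** *There is an absolute constant $c$ such that the following hold for every $q\ge2$.*

* *(a) For each $\varepsilon\in(0,\frac12]$ and $\sigma\ge(q/\varepsilon)^c$, $\mathrm{Gap}_{1,2^{1-q}+\varepsilon}$ $q$-CSP$_\sigma$ Reconfiguration is PSPACE-hard on regular instances.*
* *(b) For $\varepsilon\le1/\log_2 n$, a quantified Boolean formula of length $n\ge4$ reduces in time $(1/\varepsilon)^{O_q(\log n)}$ to a regular instance with the same gap and alphabet size at most $(q/\varepsilon)^c$.*

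Both parts follow from one reduction.

**Lemma 7.2.** *Given the data of Theorems 5.1 and 6.1 with $\lambda\le10^{-3}$, one can construct in time $p^{O(m)}(p|D|)^{O(q)}$ a regular instance with $q|\mathcal L|^{34}$ variables and alphabet size $p^{O(1)}$ such that:*

* **(Completeness)** *if the formula is true, then $\mathrm{opt}=1$;*
* **(Soundness)** *if the formula is false, then $\mathrm{opt}\le2^{1-q}+O(q\lambda)$.*

*Proof of Theorems 7.1 and 1.1.* For (a), use Theorem 5.1(a) with $p=\Theta(q/\varepsilon)$. Then $m=O_p(\log n)$, so the reduction takes polynomial time.

For (b), use Theorem 5.1(b), where $m=\Theta(\log n)$. Let $p$ be the least power of $m+1$ that exceeds a large constant times $qm/\varepsilon$. Then $p=O(qm^2/\varepsilon)\le(q/\varepsilon)^{O(1)}$.

Finally, take $\log_2(1/\varepsilon)=\lceil\log_2 n\rceil^B$ in (b), with an integer $B>1/\delta$. The time is quasi-polynomial and $\log N=\Theta(\log^{B+1}n)$. For large $n$, this gives the second part of Theorem 1.1. ∎

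### 7.1 Reduction

First slow the computation down by setting $Z_t=S_{\lfloor(t+3)/6\rfloor}$. Then
$$Z_{t\pm1}(x)=\Psi^\pm_{t\bmod6}\big(x,(Z_t(\pi x))_{\pi\in\Pi}\big),$$
where each $\Psi_\kappa^\pm$ either equals $\Psi^\pm$ or copies the value at $x$. For $\kappa\in\{0,1\}$, both maps copy.

**Variables.** Let $K=34$ and $V=\mathcal L^K$. Take $q$ copies $V_0,\dots,V_{q-1}$ of $V$. The variables of $V_0$ are *centers*, and those of $U=V_1\cup\dots\cup V_{q-1}$ are *leaves*.

**Symbols.** A symbol consists of a *clock* $\kappa\in\mathbb Z_6$ and affine maps
$$A_{j,i,\pi}:\mathbb F\to\mathbb F^R\qquad(j\in\{-1,0,1\},\ i\in[K],\ \pi\in\Pi).$$
There are $6p^{36KR}$ symbols. The maps with a given $j$ form a *layer*, whose *date* is $\kappa+j$. The layer $j=0$ is the *middle* layer.

The symbol is *legal* at $u=(\ell_1,\dots,\ell_K)$ if its clock is odd when $u$ is a center and even when $u$ is a leaf, and if
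$$A_{\pm1,i,\mathrm{id}}(s)=\Psi_\kappa^\pm\big(\ell_i(s),(A_{0,i,\pi}(s))_{\pi\in\Pi}\big)\qquad\text{for all }i\text{ and }s. \tag{7.1}$$
The *honest symbol* $H_t(u)$ has clock $t\bmod6$ and maps $A_{j,i,\pi}(s)=Z_{t+j}(\pi(\ell_i(s)))$. These maps are affine because $\mathcal C$ is invariant under $\Pi$. The honest symbol is legal whenever $t$ has the right parity.

**Edges.** A *probe* is a random sequence $((i_h,\pi_h))_{h\in[K]}$ drawn as follows. The $i_h$ form a uniformly random ordering of $[K]$. Independently, a uniformly random half of the indices $h$ get $\pi_h=\mathrm{id}$, and the others get independent uniform elements of $\Pi$.

To sample an *edge*, first choose independent uniform points $x_1,\dots,x_K\in\mathbb F^m$. Then, independently for each of its two ends, choose a probe, uniform *parameters* $s_1,\dots,s_K\in\mathbb F$, and $K$ uniform directions from $D$. The variable at that end is the tuple of lines with these directions that satisfies
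$$\pi_h(\ell_{i_h}(s_h))=x_h\qquad\text{for all }h.$$
At each end, the variable and the parameters are uniform and independent of each other and of both probes.

An end *reads* the vector $(A_{j,i_h,\pi_h}(s_h))_{h\in[K]}$ from its layer $j$. The edge *passes* if both symbols are legal, the clocks differ by $\pm1$, and the two ends read equal vectors at both of their common dates. Note that the common dates are those of the two middle layers.

**Constraints.** Choose a uniform center $v$. For each $b\in[q-1]$, independently sample an edge conditioned on its first end being $v$, and place its second end in $V_b$. The constraint requires all $q-1$ edges to pass. We list one constraint for each outcome of these uniform choices. The instance is regular and has the claimed size.

**Starting and ending assignments.** Let $f_{\rm start}$ be $H_0$ on the leaves and $H_1$ on the centers. All its layers are restrictions of $S_0$. Define $f_{\rm end}$ in the same way with $S_*$ in place of $S_0$. Both assignments are satisfying, because $\Psi_0^\pm$ and $\Psi_1^\pm$ copy.

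### 7.2 Completeness

An edge whose ends carry $H_t$ and $H_{t+1}$ passes, since both ends read the values of $Z_t$ and $Z_{t+1}$ at $x_1,\dots,x_K$. We may therefore change the leaves one by one from $H_0$ to $H_2$, then the centers from $H_1$ to $H_3$, and so on. If $S_j=S_*$ with $j\ge0$, we arrive at $f_{\rm end}$ when the leaves carry $H_{6j}$ and the centers carry $H_{6j+1}$.

### 7.3 Soundness

Fix an assignment. Suppose that $u$ carries a legal symbol with clock $t\bmod 6$. Its *$t$-pattern* records which of its $18K$ maps are *wrong*, meaning different from the corresponding map of $H_t(u)$. There are $O(1)$ patterns, regardless of $p$. A pattern and a probe determine an *error vector* in $\{0,1\}^K$ for each layer $j$: its $h$-th entry says whether $A_{j,i_h,\pi_h}$ is wrong.

Let $t$ be odd. An edge is *$t$-consistent* if:

* both symbols are legal;
* the center has clock $t$ and the leaf has clock $t\pm1$, modulo $6$;
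* the error vectors, relative to $H_t$ and $H_{t\pm1}$ respectively, agree at both common dates.

A constraint is *$t$-plausible* if, for some $t'\in\{t-2,t,t+2\}$, all its edges are $t'$-consistent. The soundness rests on two lemmas.

**Lemma 7.3.** *Fix an assignment and an odd $t$. For each variable and each of its lines, one can declare at most $36$ parameters exceptional so that every satisfied constraint that uses no exceptional parameter is $t$-plausible.*

**Lemma 7.4.** *If the formula is false, then every reconfiguration sequence contains an assignment such that, for some odd $t$, at most a $(2^{1-q}+O(\lambda))$-fraction of the constraints are $t$-plausible.*

A constraint uses $2(q-1)K$ parameters, so it uses an exceptional one with probability at most $72qK/p=O(q\lambda)$. The two lemmas therefore complete the proof of Lemma 7.2.

*Proof of Lemma 7.3.* The clock of a variable is congruent to at most two times in $[t-3,t+3]$, and each of its lines carries $18$ maps. Declare a parameter exceptional if, for one of these times, a wrong map takes the honest value there. Distinct affine maps agree at no more than one point, which gives the bound $36$.

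Away from exceptional parameters, the error vector marks exactly the entries where the vector read differs from the honest one. In a satisfied constraint, the clock of the center is congruent to some $t'\in\{t-2,t,t+2\}$. At the common dates of each edge, the vectors read agree and the honest vectors agree. So the error vectors agree. ∎

To prove Lemma 7.4, we give each $t$-pattern a *weight*, according to its middle error vector under a random probe:

* the weight is $1$ if this vector is all-zero with probability greater than $\frac12$;
* the weight is $0$ if it is all-one with probability greater than $\frac12$;
* the weight is $\frac12$ otherwise.

Let $w_t(u)$ be the weight of the $t$-pattern of $u$. Put $w_t(u)=0$ if the symbol is illegal or its clock is not $t \bmod 6$. For odd $t$, define the *score*
$$W_t=\mathbb E_{u\in U}\,[\,w_{t-1}(u)+w_{t+1}(u)\,].$$

**Claim 7.5.** *Fix legal symbols at a center and a leaf, with clocks $t$ and $t\pm1$, and draw two independent probes. If either weight is $\frac12$, then the error vectors agree at both common dates with probability at most $\frac12$. If one weight is $1$ and the other is $0$, then this probability is $0$.*

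*Proof.* The distribution of an error vector is invariant under permuting its entries. So each nonconstant vector has probability at most $\frac12$. For the middle error vector of a pattern of weight $\frac12$, the same bound holds for the two constant vectors. The other probe is independent, and the first statement follows.

Now consider a pattern of weight $1$ in which $b$ lines carry a wrong middle map. Let $y_i$ be the fraction of the six middle maps on line $i$ that are correct. Apply Maclaurin's inequality to the random half of the lines that receive uniform elements of $\Pi$. The middle error vector is all-zero with probability at most
$$\Big(\frac1K\sum_iy_i\Big)^{K/2}\le\Big(1-\frac b{6K}\Big)^{K/2}\le e^{-b/12}.$$
Hence $b\le8$. Symmetrically, in a pattern of weight $0$, at most $8$ lines carry a correct middle map.

The end of weight $1$ has $\pi_h=\mathrm{id}$ for at least $17$ indices $h$. For at least one of them, all middle maps on its line are correct and all middle maps on the other end's line are wrong. By (7.1), the first end has error entry $0$ at $h$ in all three layers. The other end has error entry $1$ at $h$ in its middle layer. So the error vectors disagree. ∎

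**Claim 7.6.** *Let $t$ be odd. Suppose that $W_t\ge\frac12$, and that $W_{t'}\le\frac12+\beta$ for all $t'\in\{t-2,t,t+2\}$. Then at most a $(2^{1-q}+2\beta+O(\lambda))$-fraction of the constraints are $t$-plausible.*

*Proof.* Fix both probes of a random edge $(v,u)$. Up to permutations, the conditional expectation operator between either end and $(x_1,\dots,x_K)$ is the $K$-th tensor power of the operator in Lemma 5.3. It has norm at most $\sqrt\lambda$ on functions of mean zero. The ends are independent given the points, so every $g:V\to[0,1]$ satisfies
$$\mathbb E_v\,\big|\,\mathbb E[g(u)\mid v]-\mathbb Eg\,\big|\le\lambda. \tag{7.2}$$

Let $v$ be a center with a legal symbol, and let $t'\in\{t-2,t,t+2\}$ be congruent to its clock. Let $a(v)$ be the probability that an edge from $v$ into a uniformly chosen $V_b$, $b\ge1$, is $t'$-consistent. Let $\bar a(v)$ be the same probability when the leaf is instead drawn uniformly from $U$, independently of $v$ and the probes. For the other centers, put $a(v)=\bar a(v)=0$.

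Apply (7.2) to the indicator of each leaf clock and pattern, averaged over the copies $V_b$. There are $O(1)$ choices of $t'$, clocks, patterns and pairs of probes. Summing over them gives $\mathbb E_v|a(v)-\bar a(v)|=O(\lambda)$.

We now bound $\bar a(v)$ using Claim 7.5.

* If $w_{t'}(v)=1$, then $\bar a(v)\le W_{t'}\le\frac12+\beta$.
* If $w_{t'}(v)=\frac12$, then $\bar a(v)\le\frac12$.
* If $w_{t'}(v)=0$, then each leaf $u$ contributes at most $1-w_{t-1}(u)-w_{t+1}(u)$. This is trivial unless $u$ is legal with clock $t^*\in\{t-1,t+1\}$. If $|t^*-t'|=1$, it follows from Claim 7.5. Otherwise $|t^*-t'|=3$ and the contribution is $0$. Thus $\bar a(v)\le1-W_t\le\frac12$.

The $q-1$ edges of a constraint are independent given $v$. By the AM–GM inequality, they are all $t'$-consistent with probability at most $a(v)^{q-1}$. By convexity, $a^{q-1}\le2^{1-q}+2\max\{a-\frac12,0\}$ for $a\in[0,1]$. Averaging over $v$ proves the claim. ∎

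*Proof of Lemma 7.4.* Put $\beta=1/|U|\le\lambda$. Call an assignment *anchored* if $W_t>\frac12+\beta$ for some odd $t\in\mathbb Z$. The assignment $f_{\rm start}$ is anchored, since $W_1=1$.

In $f_{\rm end}$, all leaves have clock $0$. Let $t^*\equiv0\pmod6$. Since the formula is false, $Z_{t^*}$ and $S_*$ differ in some register, by a nonzero $g\in\mathcal C$. Apply Lemma 5.3 to each $g\circ\pi$. All but a fraction $6K(\lambda+1/p)<\frac12$ of the leaves have every middle map wrong, and these leaves have weight $0$. So $f_{\rm end}$ is not anchored.

Take the first assignment in the sequence that is not anchored, and let $t$ witness that its predecessor is anchored. Changing one variable changes $W_t$ by at most $\beta$. So this assignment has $W_t\ge\frac12$, while all its scores are at most $\frac12+\beta$. Claim 7.6 applies. ∎

## 8 NP-membership above the Threshold

**Theorem 8.1.** *Let $s=2^{1-q}(1+\frac1{4\sigma})$, or let $q=2$ and $s=\frac12+\frac1{40\sqrt\sigma}$. If a $q$-CSP$_\sigma$ instance on $N$ variables has $\mathrm{opt}=1$, then it has a reconfiguration sequence of value at least $s$ and length $O_{q,\sigma}(N)$. In particular, $\mathrm{Gap}_{1,s}$ $q$-CSP$_\sigma$ Reconfiguration is in NP.*

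We first extend the interpolation lemma of [HO26] to switching times that are nonuniform or locally dependent. The *share* of a variable is the fraction of constraints that contain it. Random variables have *dependency degree* $\Delta$ if there is a graph on them, of maximum degree at most $\Delta$, such that any two disjoint sets with no edge between them are independent.

**Lemma 8.2.** *For all $q$, $\Delta$ and $\delta>0$ there is $\omega>0$ with the following property. Let $f$ and $g$ differ only on variables of share at most $\omega$. Give each variable $v$ a random time $\theta_v\in[0,1]$ of density at most $2$, where the times have dependency degree $\Delta$. Let $f_t$ equal $g$ where $\theta_v\le t$, and $f$ elsewhere.*

*If $\mathbb E\,\mathrm{val}(f_t)\ge s'$ for all $t\in[0,1]$, then some sequence of at most $N$ steps from $f$ to $g$ has value at least $s'-\delta$.*

*Proof.* Switch the variables on which $f$ and $g$ differ in the order of their times. Cut $(0,1]$ into $J=\lceil4q/\delta\rceil$ equal intervals. For such an interval $I=(t,t+1/J]$, let $Y_I$ be the fraction of constraints that are satisfied by $f_t$ and contain no variable switched during $I$. Every assignment in the sequence has value at least $\min_IY_I$.

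We have $\mathbb EY_I\ge s'-2q/J\ge s'-\delta/2$. The indicator of each constraint is independent of those of all but a $q(\Delta+1)\omega$-fraction of the constraints. So $\mathrm{Var}\,Y_I\le q(\Delta+1)\omega$. For small $\omega$, Chebyshev's inequality and a union bound show that all $Y_I\ge s'-\delta$ with positive probability. ∎

Call two satisfying assignments *linked* if a sequence of at most $N$ steps and value at least $s$ joins them.

**Lemma 8.3.** *There is $B=B(q,\sigma)$ such that any $B$ satisfying assignments include two that are linked.*

*Proof of Theorem 8.1.* Satisfying assignments that differ in one variable are linked. So a chain of links joins $f_{\rm start}$ to $f_{\rm end}$. In a shortest chain, the members in even positions are pairwise unlinked. By Lemma 8.3, the chain has at most $2B$ members. Concatenating its links gives at most $2BN$ steps. ∎

*Proof of Lemma 8.3.* Put $\eta=1/(10\sqrt\sigma)$ and $\delta=\min\{\eta/4,\ 2^{1-q}/(4\sigma)\}$. Take $\omega\le\eta$ from Lemma 8.2 with $\Delta=0$. The set $H$ of variables of share greater than $\omega$ has size at most $q/\omega$.

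Let $M=1000\sigma^2$. If $B\ge M\sigma^{q/\omega}$, then some $M$ of the assignments, say $g_1,\dots,g_M$, agree on $H$. Lemma 8.2 applies to each pair of them. Let $\nu$ be the distribution of a uniformly chosen variable of a uniformly chosen constraint.

**The case $s=2^{1-q}(1+\frac1{4\sigma})$.** At each variable, two distinct random members of the family agree with probability at least $(M/\sigma-1)/(M-1)\ge\frac1{2\sigma}$. So some pair agrees on a set of $\nu$-measure at least $\frac1{2\sigma}$. At least a $\frac1{2\sigma}$-fraction of the constraints meet this set.

Use independent uniform times. At time $t$, every constraint is satisfied with probability at least $t^q+(1-t)^q\ge2^{1-q}$. A constraint that meets the set is satisfied with probability at least $2^{2-q}$. The expected value is thus at least $2^{1-q}(1+\frac1{2\sigma})\ge s+\delta$, and the pair is linked.

**The case $q=2$ and $s=\frac12+\frac\eta4$.** Let $e=(u,v)$ be a random constraint with a random orientation.

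*(Step 1) Compatible pairs.* Let $c_{ij}$ be the probability that $(g_i(u),g_j(v))$ satisfies $e$. With independent uniform times, the expected value between $g_i$ and $g_j$ is
$$1-2t(1-t)(1-c_{ij})\ge\tfrac12(1+c_{ij}).$$
If $c_{ij}\ge\eta$ for some $i\ne j$, then that pair is linked. So assume that $c_{ij}<\eta$ for all $i\ne j$. If $g_i(u)=g_j(u)$, then $(g_i(u),g_j(v))$ satisfies $e$. Therefore
$$\Pr_{u\sim\nu}[g_i(u)=g_j(u)]<\eta\qquad(i\ne j). \tag{8.1}$$
In particular $\nu(H)<\eta$, and so $\nu(u)\le\eta$ for every variable $u$.

*(Step 2) Local correlation.* Let $\mu_u$ and $\mu_{uv}$ be the distributions of $g_i(u)$ and $(g_i(u),g_i(v))$ for uniform $i\in[M]$. Call a symbol $a$ *popular* at $u$ if $\mu_u(a)\ge\frac1{10\sigma}$. The other symbols have total mass at most $0.1$. Define $\psi_u\in\mathbb R^{M\times M}$ by
$$\psi_u(i,j)=\begin{cases}\dfrac1{M\mu_u(a)}&\text{if }g_i(u)=g_j(u)=a\text{ and }a\text{ is popular at }u,\\[2mm]0&\text{otherwise.}\end{cases}$$
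Then $\|\psi_u\|^2$ is the number of popular symbols, which is at most $\sigma$. The entries of $\psi_u$ lie in $[0,10\sigma/M]$ and sum to at most $M$.

Let $z_e$ be the probability that independent samples from $\mu_u$ and $\mu_v$ satisfy $e$. The distribution $\mu_{uv}$ is supported on satisfying pairs, and it gives mass at least $0.8$ to pairs of popular symbols. By Cauchy–Schwarz,
$$\langle\psi_u,\psi_v\rangle=\sum_{a,b\text{ popular}}\frac{\mu_{uv}(a,b)^2}{\mu_u(a)\mu_v(b)}\ge\frac{0.64}{z_e}.$$
We have $\mathbb E_ez_e\le\eta+1/M\le1.01\eta$ and $1/(\sigma\eta)=100\eta$. Jensen's inequality now gives
$$\frac1\sigma\,\mathbb E_e\langle\psi_u,\psi_v\rangle\ge63\eta. \tag{8.2}$$

*(Step 3) Global correlation.* Let $\bar\psi=\mathbb E_{u\sim\nu}\psi_u$. By (8.1), its off-diagonal entries are at most $10\sigma\eta/M$, and they sum to at most $M$. Its $M$ diagonal entries are at most $10\sigma/M$. Hence
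$$\frac1\sigma\|\bar\psi\|^2\le10\eta+\frac{100\sigma}M\le11\eta. \tag{8.3}$$

*(Step 4) Rounding.* Extend each $\psi_u/\sqrt\sigma$ to a unit vector, using a new coordinate private to $u$. All inner products are nonnegative. Hyperplane rounding gives random signs $\chi(u)$, whose $\nu$-mean we denote by $\bar\chi$.

By (8.2), the expectation of $\mathbb E_e[\chi(u)\chi(v)]$ is at least $39\eta$. By (8.3), the expectation of $\bar\chi^2$ is at most $11\eta+\sum_u\nu(u)^2\le12\eta$. So we can fix the signs in such a way that $h=\chi-\bar\chi$ satisfies
$$|h|\le2,\qquad\mathbb E_\nu h=0,\qquad\gamma:=\mathbb E_e[h(u)h(v)]=\mathbb E_e[\chi(u)\chi(v)]-\bar\chi^2\in[27\eta,1].$$

*(Step 5) Biased switching times.* Take independent times with
$$\Pr[\theta_u\le t]=t+\tfrac12h(u)\min\{t,1-t\}.$$
Their densities lie in $[0,2]$. Put $y=|t-\frac12|$. The expected fraction of constraints whose two times lie on the same side of $t$ is
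$$\frac12+2y^2+\frac\gamma2\Big(\frac12-y\Big)^2\ \ge\ \frac12+\frac{\gamma}{8+2\gamma}\ \ge\ \frac12+2.7\eta .$$
All these constraints are satisfied at time $t$. By Lemma 8.2, $g_1$ and $g_2$ are linked. ∎

## 9 The Threshold on Bounded-degree Instances

**Theorem 9.1.** *For each $q\ge2$ there are $a_q,b_q>0$ such that the following hold, for every sufficiently large $d$, on instances of maximum degree at most $d$.*

1. *For some $\sigma=d^{O(1)}$, $\mathrm{Gap}_{1,\,2^{1-q}+b_q/\sqrt d}$ $q$-CSP$_\sigma$ Reconfiguration is PSPACE-hard under randomized polynomial-time reductions. The reduction never errs on Yes-instances.*
2. *For every $\sigma$, $\mathrm{Gap}_{1,\,2^{1-q}+a_q/\sqrt d}$ $q$-CSP$_\sigma$ Reconfiguration is in P.*

For the first part we sample constraints. A union bound over all assignments would cost a factor $\log\sigma$ in the degree, so we take it over patterns instead.

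*Proof of part 1.* Let $r=\lfloor d/2\rfloor$. Build the instance of Section 7 from Theorem 5.1(a), with $p\in[r,2r)$. Sample $r|V|$ of its constraints independently. Then delete every sampled constraint that contains a variable of degree greater than $2r$. Completeness is preserved with certainty. For soundness we need three events.

*Plausible constraints.* For an assignment and an odd $t$, record for each variable whether its symbol is legal, its clock relative to $t$, and its patterns for the at most two relevant times in $[t-3,t+3]$. This record determines which constraints are $t$-plausible, and there are $2^{O(q|V|)}$ records. By Hoeffding's inequality and a union bound, with probability at least $0.9$, sampling raises the plausible fraction by at most $O(\sqrt{q/r})$ for all records simultaneously.

*Exceptional parameters.* Fix one of the $2(q-1)$ edge-ends of a constraint, a variable in the corresponding copy of $V$, and one of its lines. Let $X_s$ count the sampled constraints in which this end is at this variable and uses parameter $s$ on this line. It is binomial with mean $r/p$, so
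$$\mathbb E\max_sX_s\le\Big(\sum_s\mathbb EX_s^2\Big)^{1/2}\le\big(r^2/p+r\big)^{1/2}\le\sqrt{2r}.$$
For every assignment and every $t$, the number of sampled constraints that use an exceptional parameter is at most $36$ times the sum of these maxima. By Markov's inequality, with probability at least $0.9$, this bound is an $O(q/\sqrt r)$-fraction of the sample.

*Deleted constraints.* Consider a sampled constraint and one of its variables. The number of other sampled constraints at that variable has mean and variance at most $r$. By Chebyshev's inequality, the constraint is deleted with probability at most $q/r$. So, with probability at least $0.9$, deletion raises the value of every assignment by at most $O(q/r)$.

All three events hold with probability at least $0.7$. In that case, Lemmas 7.3 and 7.4 give $\mathrm{opt}\le2^{1-q}+O(q/\sqrt d)$ for a false formula. ∎

*Proof of part 2.* Call two distinct variables neighbors if they share a constraint. Each variable has at most $(q-1)d$ neighbors. Put $\rho=((q-1)d)^{-1/2}$, take independent standard Gaussians $\zeta_v$, and let $G_u$ be
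$$\zeta_u+\rho\sum_{v\text{ a neighbor of }u}\zeta_v$$
scaled to variance $1$. Before scaling, the variances are at most $2$ and neighbors have covariance at least $2\rho$. So all correlations are nonnegative, and neighbors have correlation at least $\rho$.

Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density. The times $\theta_u=\Phi(G_u)$ are uniform and have dependency degree $O(q^2d^2)$.

Fix $t=\Phi(y)$. The first Hermite coefficient of the indicator of $(-\infty,y]$ is $-\varphi(y)$. Hence two standard Gaussians with correlation $\rho$ are both at most $y$ with probability at least $t^2+\rho\varphi(y)^2$. By Slepian's inequality, we may compare the variables of a constraint with one such pair and $q-2$ independent Gaussians. Arguing symmetrically above $y$, we find that all $q$ times lie on the same side of $t$ with probability at least
$$t^q+(1-t)^q+\rho\,\varphi(y)^2\big(t^{q-2}+(1-t)^{q-2}\big).$$
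This is at least $2^{1-q}+\Omega_q(\rho)$. The last term supplies the gain when $|y|\le1$, and the first two terms supply it when $|y|>1$.

Choose $a_q$ so that the gain is at least $2a_q/\sqrt d$. If the number of constraints exceeds a constant depending on $q$ and $d$, then all shares are small enough to apply Lemma 8.2 with $\delta=a_q/\sqrt d$. In that case $\mathrm{opt}\ge2^{1-q}+a_q/\sqrt d$, so the instance is not a No-instance and we accept. Otherwise only a bounded number of variables occur in constraints, and we decide the instance by exhaustive search. ∎
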